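\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\eg}{\operatorname{eg}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title[Leaf-reconstructibility on surfaces]{Leaf-reconstructibility of phylogenetic networks in the plane and on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The evolutionary history of a set $X$ of species is often represented by an unrooted phylogenetic network, and such networks are often assembled from networks on subsets of $X$. Van Iersel and Moulton conjectured that every network with at least five leaves is \emph{leaf-reconstructible}, that is, determined by the networks obtained from it by deleting one leaf. Erd\H{o}s, van Iersel and Jones disproved this. Here we show that the obstruction is topological. The conjecture is true for all planar networks, whatever their level and vertex degrees. Indeed, a planar network is determined by its restrictions to four leaves. The conjecture already fails on the projective plane. For binary networks of Euler genus at most $g\geq 1$, we show that the largest number of leaves in a counterexample lies between $2g+4$ and an absolute constant times $g$. Thus on each surface the conjecture holds for binary networks with sufficiently many leaves, independently of the level. As an application, we show that every binary planar network is determined, among binary networks, by its quarnets.
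\end{abstract}

\maketitle

\section{Introduction}

When lineages hybridize or exchange genes, the history of a set $X$ of species is better described by a phylogenetic network than by a tree. Since statistical inference of networks is often feasible only for a few species at a time, many methods first compute small networks and then combine them. This can only succeed if the small networks determine the large one. For unrooted trees they do, as a tree is determined by its four-leaved subtrees (see e.g.~\cite{SS}).

Van Iersel and Moulton~\cite{vIM} studied this question for unrooted networks. They called a network \emph{leaf-reconstructible} if it is determined by its \emph{$X$-deck}, the collection of networks obtained by deleting a single leaf. For networks with at least five leaves, they proved that this holds for trees, for networks with a nontrivial cut-edge, for binary level-4 networks, and for binary level-$k$ networks with at least $6k-5$ leaves. They conjectured that it always holds. Erd\H{o}s, van Iersel and Jones~\cite{EIJ} then found binary counterexamples with any number $n\geq4$ of leaves, of size exponential in $n$. This left open which networks can be reconstructed when the level is large compared with the number of leaves. There is a parallel literature on rooted and semi-directed networks, see e.g.~\cite{HHIM,HIJMV,ST}.

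In this paper we show that reconstructibility is governed by the surface on which a network can be drawn. In particular, we prove the conjecture for all planar networks. Planarity is a natural condition for networks that are meant to be visualized (cf.~\cite{MW}). It is satisfied by all level-3 networks, and it places no bound on the level.

The paper is organized as follows. After some preliminaries, in Section~\ref{sec:critical} we translate reconstruction into a question about tuples of points in a graph. This is a continuous version of \emph{relational complexity}~\cite{CMS}, which for graphs was studied in~\cite{HHN}.

In Section~\ref{sec:planar}, we prove that every planar network, binary or not, is determined by its restrictions to four leaves (Theorem~\ref{thm:planar}). As in the descriptions of the automorphism groups of planar graphs by Babai~\cite{Babai} and by Klav\'ik, Nedela and Zeman~\cite{KNZ}, we reduce to 3-connected graphs and their spherical symmetry groups.

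In Section~\ref{sec:genus}, we prove that a binary network of Euler genus $g\geq1$ is determined by its restrictions to $80000g$ leaves (Theorem~\ref{thm:genus}). The main step is a result on 2-groups acting on graphs of maximum degree three. It gives a normal subgroup, of index $2^{O(g)}$ when there is a fixed vertex, that moves only a planar part of the graph.

In Section~\ref{sec:examples}, we show that linear growth in $g$ is necessary, by giving counterexamples with $2g+4$ leaves (Theorem~\ref{thm:lower}). These combine the parity idea of~\cite{EIJ} with the gadget of Cai, F\"urer and Immerman~\cite{CFI}. In Section~\ref{sec:quarnets}, we show that quarnets, which were proved in~\cite{vIM} to determine level-3 networks, distinguish each binary planar network from all other binary networks. We end with some open problems.

\section{Preliminaries}

Graphs are finite and may have loops and multi-edges. We also regard a graph as a topological space, so that a \emph{point} is a vertex or an interior point of an edge. Our terminology for networks follows~\cite{vIM}.

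\begin{definition}
A \emph{pseudo-network} on a finite set $X$ is a connected graph without degree-2 vertices whose leaves are bijectively labelled by $X$. It is a \emph{(phylogenetic) network} if it has no loops or multi-edges, and contracting its \emph{blobs} (maximal 2-connected subgraphs with at least two edges) gives a tree with leaf set $X$ and no degree-2 vertices.
\end{definition}

A network is \emph{binary} if all degrees are 1 or 3, \emph{simple} if it has exactly one blob, and \emph{decomposable} if it has a \emph{nontrivial} cut-edge, that is, one not incident with a leaf. It is \emph{level-$k$} if $|E|-|V|+1\leq k$ for each blob $(V,E)$. We write $N\sim N'$ if there is a graph isomorphism from $N$ to $N'$ fixing $X$. As there are no degree-2 vertices, this is the same as a homeomorphism fixing $X$.

For $x\in X$, the \emph{card} $N_x$ is obtained by deleting $x$ and suppressing any resulting degree-2 vertex. We call $N$ \emph{leaf-reconstructible} if $N'\sim N$ for each network $N'$ on $X$ with $N'_x\sim N_x$ for all $x\in X$. For $A\subseteq X$ with $|A|\geq2$, the \emph{restriction} $N|_A$ is obtained by deleting the leaves outside $A$ in this way, one at a time. It is the smallest connected subspace of $N$ containing $A$ and all cycles, so the order of deletion is irrelevant. For $r\leq|X|$, we say that $N$ is \emph{determined by its restrictions to $r$ leaves} if $N'\sim N$ for each network $N'$ on $X$ with $N'|_A\sim N|_A$ for all $r$-sets $A$. No assumption is made on the degrees or the genus of $N'$. Since each $r$-set misses one of any $r+1$ leaves, we have the following.

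\begin{observation}\label{obs:cards}
If $N$ has more than $r$ leaves and is determined by its restrictions to $r$ leaves, then any $r+1$ of its cards determine $N$. In particular, $N$ is leaf-reconstructible.
\end{observation}

The \emph{Euler genus} $\eg(G)$ of a connected graph $G$ is the least value of $2-\chi(\Sigma)$ over the closed connected surfaces $\Sigma$ in which $G$ embeds (see~\cite{MT}). It is zero precisely for planar graphs and does not increase on taking minors. We need the following standard facts. Here $G/R$ denotes $G$ with the subgraph $R$ contracted to a vertex.

\begin{lemma}\label{lem:eg}
Let $G$ be a connected graph.
\begin{itemize}
\item[(i)] If $R$ is a connected subgraph, then $\eg(R)+\eg(G/R)\leq\eg(G)$.
\item[(ii)] If connected subgraphs $R_1,\ldots,R_m$ pairwise meet only in one common vertex, then $\sum_i\eg(R_i)\leq\eg(G)$.
\item[(iii)] Identifying two vertices increases $\eg(G)$ by at most $2$.
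\end{itemize}
\end{lemma}
\begin{proof}
Embed $G$ in a surface of Euler genus $\eg(G)$. A regular neighbourhood of $R$ is a surface of Euler genus $g'\geq\eg(R)$ with boundary. Replace it by a sphere with the same number of holes. This lowers the Euler genus by $g'$. In the new piece, one point can be joined by internally disjoint arcs to all edges that reach the boundary, which embeds $G/R$. This proves (i), and (ii) follows by repeating it. For (iii), add a handle.
\end{proof}

\section{Critical pairs}\label{sec:critical}

In this section we reduce reconstruction to a question about a single graph. A \emph{coloured graph} has colours on its vertices and edges. We also admit a circle, as a graph without vertices. From now on, an \emph{isomorphism} of coloured graphs is a homeomorphism that maps vertices onto vertices and preserves colours, and a \emph{symmetry} is an isomorphism of a graph onto itself. Note that symmetries may slide points along edges.

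\begin{definition}
Two tuples $p=(p_1,\ldots,p_n)$ and $q=(q_1,\ldots,q_n)$ of points are \emph{equivalent} if some symmetry maps $p_j$ to $q_j$ for all $j$. They form a \emph{critical pair} of length $n$ if they are not equivalent, but there are symmetries $\sigma_1,\ldots,\sigma_n$ with $\sigma_i(p_j)=q_j$ for all $j\neq i$.
\end{definition}

To \emph{normalize at $l$} is to replace $q$ by $\sigma_l^{-1}(q)$ and each $\sigma_i$ by $\sigma_l^{-1}\sigma_i$. Afterwards $\sigma_l$ is the identity and $q_j=p_j$ for $j\neq l$.

Suppose that a network $N$ contains a cycle. Its \emph{core} is obtained by repeatedly deleting degree-1 vertices, and then suppressing degree-2 vertices. So $N$ consists of its core together with rooted trees attached at distinct points. The \emph{foot} of a leaf is the point at which its tree is attached.

\begin{lemma}\label{lem:core}
Let $N$ be a network that contains a cycle and has at least $r\geq4$ leaves. If its core has no critical pair $(p,q)$ of length greater than $r$ in which $p$ consists of feet, then $N$ is determined by its restrictions to $r$ leaves.
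\end{lemma}
\begin{proof}
Let $N'$ have the same restrictions as $N$. Restriction changes neither the core nor the feet of the remaining leaves, and a homeomorphism $N|_A\to N'|_A$ fixing $A$ maps core to core and feet to feet. Identify the two cores by one such homeomorphism, and let $p$ and $q$ list the feet of all leaves in $N$ and $N'$. Corresponding subtuples of length $r$ are equivalent. A minimal pair of inequivalent subtuples would therefore be a critical pair of length greater than $r$. So some symmetry of the core maps $p$ to $q$.

A rooted tree is determined by the subtrees spanned by its root and at most three of its leaves (cf.~\cite{SS}). For the attached trees, these subtrees are visible in the restrictions. Hence the symmetry extends to a homeomorphism $N\to N'$ fixing $X$.
\end{proof}

The next lemma is a version of the lemma on 3-chains in~\cite{vIM}.

\begin{lemma}\label{lem:chain}
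In a critical pair of length $n\geq5$, the points $p_j$ are distinct, no three of them lie in the interior of one edge, and the graph is not a circle.
\end{lemma}
\begin{proof}
If $p_1=p_2$, then $\sigma_3$ shows that $q_1=q_2$, and so $\sigma_1$ maps $p$ to $q$. Thus the points are distinct.

If one of the other assertions fails, we may renumber so that some arc $\alpha$ runs from $p_1$ through $p_2$ to $p_3$ and contains no vertex and no other $p_j$. Both $\sigma_2(\alpha)$ and $\sigma_5(\alpha)$ are arcs from $q_1$ to $q_3$ that avoid $q_4$ and all vertices, so they coincide. The interior of this arc contains $q_2=\sigma_5(p_2)$ and $\sigma_2(p_2)$, and no $q_j$ with $j\neq2$. We can therefore adjust $\sigma_2$ on $\alpha$ so that it maps $p$ to $q$, a contradiction.
\end{proof}

\section{Planar networks}\label{sec:planar}

In this section we show that planar graphs have no long critical pairs. We start with two lemmas that do not need planarity.

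Let $Z$ be a set of vertices of a coloured graph $G$, and partition $G\setminus Z$ into \emph{parts}, each a union of components of the space $G\setminus Z$. Let $\sigma$ be a symmetry that preserves $Z$ and permutes the parts. We can \emph{replace $\sigma$ on a part $Y$} by any isomorphism from the closure $\overline Y$ to $\sigma(\overline Y)$ that agrees with $\sigma$ on $\overline Y\cap Z$. The result is again a symmetry.

\begin{lemma}\label{lem:permute}
Let $(p,q)$ be a critical pair of length $n\geq3$, and suppose that each $\sigma_i$ preserves $Z$ and permutes the parts. If $I$ is a set of at least two indices such that the $\sigma_i$, $i\in I$, agree on $Z$, then some part contains all $p_i$, $i\in I$.
\end{lemma}
\begin{proof}
Suppose not. After normalizing at an index in $I$, the $\sigma_i$ with $i\in I$ fix $Z$ pointwise. So $q_j=p_j$ whenever $p_j\in Z$. Say that two parts have the same type if some isomorphism between their closures fixes their points in $Z$.

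For each part $Y$ containing a point of $p$, choose $i\in I$ with $p_i\notin Y$. Then $\sigma_i$ maps $Y$ to a part $Y'$ of the same type, and maps each $p_j\in Y$ to $q_j$. Distinct parts $Y$ give distinct parts $Y'$, since any two points of $p$ are mapped correctly by a single $\sigma_l$. Extend $Y\mapsto Y'$ to a type-preserving permutation of all parts. Pasting the corresponding isomorphisms together gives a symmetry that maps $p$ to $q$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:centroid}
Suppose that the symmetries of $G$ act on a finite tree $T$, and that $\lambda\colon G\to V(T)$ is equivariant. Let $(p,q)$ be a critical pair of length $n\geq5$. Then there is a node $t$ such that each component of $T-t$ contains $\lambda(p_j)$ for at most $n/2$ indices $j$. After normalizing, every $\sigma_i$ fixes $t$.
\end{lemma}
\begin{proof}
Take a centroid $t$ of the nodes $\lambda(p_j)$, counted with multiplicity. Two symmetries $\sigma_i$ and $\sigma_l$ agree on the nodes $\lambda(p_j)$ with $j\neq i,l$. Since $n-2>n/2$, the node $t$ lies in the subtree spanned by these nodes. Hence $\sigma_i(t)=\sigma_l(t)$.
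\end{proof}

We use two classical results. The first is Tutte's decomposition~\cite{CE,Tutte}. A loopless 2-connected graph $G$ with at least two edges has a canonical tree $T$ in which each node $t$ carries a \emph{torso} $G_t$, whose vertices are vertices of $G$. Each torso is a 3-connected graph without multi-edges, a cycle of length at least three, or a \emph{bond} (two vertices joined by parallel edges). Each edge of $G$ occurs as a \emph{real} edge in exactly one torso. The other edges of $G_t$ are \emph{virtual} and correspond to the components of $T-t$. For a virtual edge $e$, let $G_e$ be the subgraph formed by the real edges in its component, and for a real edge let $G_e=e$. Each $G_e$ is connected, contains both ends of $e$, and meets the rest of $G$ only in these ends. In particular, $G_t$ is a minor of $G$. The nodes whose torsos contain a given vertex form a subtree of $T$.

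The second is Mani's theorem~\cite{Mani}: every 3-connected planar graph without multi-edges is the 1-skeleton of a convex polytope in $\mathbb R^3$ such that each automorphism of the graph is induced by an isometry of the polytope.

\begin{theorem}\label{thm:points}
A planar coloured graph has no critical pair of length at least five.
\end{theorem}
\begin{proof}
Suppose otherwise, and choose a critical pair $(p,q)$ in a planar coloured graph $G$ whose length $n\geq5$ is as small as possible.

\emph{Step 1: reduction to one block.} By Lemma~\ref{lem:permute} with $Z=\emptyset$, one component contains all of $p$. After normalizing, every $\sigma_i$ preserves this component, so we may assume that $G$ is connected.

Apply Lemma~\ref{lem:centroid} to the block tree, counting each loop as a block. Here $\lambda$ sends a cut vertex to itself and any other point to the block containing it. If $t$ is a cut vertex, then Lemma~\ref{lem:permute}, with $Z=\{t\}$ and the components of $G\setminus Z$ as parts, gives a contradiction. So $t$ is a block $B$.

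For a vertex $v$ of $B$, let $G_v$ be the component containing $v$ after the edges of $B$ are deleted. No $G_v$ contains all of $p$. Recolour $v$ by the isomorphism type of $G_v$ rooted at $v$. Collapse each $G_v$ to $v$, and let $\bar p,\bar q$ be the images of $p,q$ in $B$. Suppose that a symmetry $\rho$ of $B$ maps $\bar p$ to $\bar q$. We extend $\rho$ to $G$. On a graph $G_v$ that contains a point of $p$, use some $\sigma_i$ with $p_i\notin G_v$. On any other $G_v$, use any rooted isomorphism to $G_{\rho(v)}$. The extension maps $p$ to $q$, which is impossible. So $(\bar p,\bar q)$ is a critical pair in $B$, and we may assume that $G=B$. By Lemma~\ref{lem:chain}, $G$ has at least two edges, so it is loopless and 2-connected.

\emph{Step 2: choice of a torso.} Take Tutte's tree, and subdivide each of its edges by a node whose torso is a bond with two virtual edges. For an interior point of an edge, let $\lambda$ be the node at which that edge is real. For a vertex, let $\lambda$ be the centre of the subtree of nodes whose torsos contain it. This centre is a node, because the subtree has even diameter.

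Choose $t$ by Lemma~\ref{lem:centroid}. Put $Z=V(G_t)$, and take as parts the sets $G_e\setminus Z$ for $e\in E(G_t)$. Every symmetry fixing $t$ preserves $Z$ and permutes the parts. By Lemmas~\ref{lem:chain} and~\ref{lem:centroid}, each part contains at most $n/2$ points of $p$.

\emph{Step 3: each part contains at most two points of $p$.} Suppose that $Y=G_e\setminus Z$ contains exactly the points $p_j$, $j\in J$, where $|J|\geq3$. Then $n\geq6$ and $5\leq|J|+2<n$. Normalize at an index outside $J$. For $j\in J$, the symmetry $\sigma_j$ then fixes the other points of $p$ in $Y$, so it preserves $Y$. It must exchange the ends of $e$, since otherwise we could replace it on $Y$ by the identity and map $p$ to $q$.

Form $H$ from $G_e$ by joining the ends of $e$ by a new edge with a new colour. Then $H$ is a minor of $G$, so it is planar. Choose distinct points $w,w'$ inside the new edge, and consider the tuples
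\[
\bigl((p_j)_{j\in J},w,w'\bigr)\quad\text{and}\quad\bigl((p_j)_{j\in J},w',w\bigr).
\]
If we omit $p_j$, they become equivalent: use $\sigma_j$ on $G_e$ and reverse the new edge. If we omit one of the last two entries, they also become equivalent: use the identity on $G_e$ and slide along the new edge. By the minimality of $n$, the full tuples are equivalent. So some symmetry of $G_e$ exchanges the ends of $e$ and fixes all $p_j$, $j\in J$. Replacing one of the $\sigma_j$, $j\in J$, by this symmetry on $Y$, we map $p$ to $q$, a contradiction.

\emph{Step 4: the torso.} If $G_t$ is a bond, then at least three of the $\sigma_i$ agree on $Z$, and Lemma~\ref{lem:permute} contradicts Step~3. So we can regard $G_t$ as the 1-skeleton of a regular polygon in $\mathbb R^2$ or, by Mani's theorem, of a polytope in $\mathbb R^3$. Put the barycentre of the vertices at the origin. Each symmetry $\sigma$ fixing $t$ then induces an orthogonal map $\hat\sigma$.

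A \emph{site} is a vertex of $G_t$ or a part that contains a point of $p$. (In both cases we require a point of $p$ to be present.) By Step~3, there are at least three sites. Call $\sigma$ \emph{correct at} a site $S$ if it maps each $p_j$ in $S$ to $q_j$, possibly after being replaced on $S$. Replacements on different parts are independent, so no symmetry is correct at all sites. On the other hand, $\sigma_j$ is correct at every site that does not contain $p_j$.

We choose vectors $x_S,y_S$ such that $\sigma$ is correct at $S$ if and only if $\hat\sigma(x_S)=y_S$. If $S$ is the vertex $p_j$, take $x_S=p_j$ and $y_S=q_j$. If $S=G_e\setminus Z$, then the corresponding points of $q$ lie in a single part $G_{e'}\setminus Z$. Call a bijection from the ends of $e$ to the ends of $e'$ \emph{allowed} if it extends to an isomorphism $G_e\to G_{e'}$ mapping each $p_j\in S$ to $q_j$. At least one bijection is allowed. If both are, let $x_S$ and $y_S$ be the midpoints of $e$ and $e'$. If only $u\mapsto u'$, $v\mapsto v'$ is allowed, put $x_S=(2u+v)/3$ and $y_S=(2u'+v')/3$.

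For any two sites, some $\sigma_j$ is correct at both. So the vectors $x_S$ have the same inner products as the vectors $y_S$, and hence satisfy the same linear relations. If some $x_S$ were a linear combination of the others, then $\sigma_j$ would be correct at $S$ for $p_j\in S$, and hence at all sites. So the $x_S$ are linearly independent. Thus we are in $\mathbb R^3$ and there are exactly three sites.

As $n\geq5$, we may assume that $p_1,p_2\in G_e\setminus Z$, that $p_3,p_4\in G_f\setminus Z$, and that $p_5$ lies in the third site $S$. Normalize at $5$. The identity is then correct at the first two sites, and so $x_S\neq y_S$. The symmetry $\sigma_1$ fixes $p_2$, so it preserves $e$, but it is not correct at the first site. Hence it exchanges the ends of $e$, and only the identity bijection is allowed there. Likewise, $\sigma_3$ exchanges the ends of $f$, and only the identity is allowed there. It follows that $\sigma_1$ fixes both ends of $f$, and that $\sigma_3$ fixes both ends of $e$.

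The ends of an edge are linearly independent, since the origin is interior to the polytope. So $\hat\sigma_1$ and $\hat\sigma_3$ are reflections in planes. They are distinct, and both map $x_S$ to $y_S\neq x_S$. This is impossible, since the mirror of such a reflection is the perpendicular bisector of $x_S$ and $y_S$.
\end{proof}

\begin{theorem}\label{thm:planar}
Every planar phylogenetic network with at least four leaves is determined by its restrictions to four leaves.
\end{theorem}
\begin{proof}
Restrictions retain all cycles. So if $N$ is a tree, then so is any network with the same restrictions, and the result is the classical one for quartets~\cite{SS}. Otherwise, apply Lemma~\ref{lem:core} and Theorem~\ref{thm:points}.
\end{proof}

\begin{corollary}\label{cor:planar}
Every planar phylogenetic network with at least five leaves is leaf-reconstructible. Moreover, any five of its cards determine it.
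\end{corollary}

The number five is best possible, since the three binary trees on four leaves have the same cards.

\begin{remark}
Applied to tuples of vertices, Theorem~\ref{thm:points} says that the automorphism group of any planar graph has relational complexity at most four.
\end{remark}

\section{Networks of higher genus}\label{sec:genus}

We now turn to binary networks on other surfaces. A \emph{dart} is an end of an edge, so that each edge has two darts, and we regard automorphisms of a graph as permutations of its darts. A group \emph{moves} an edge if it does not fix the darts of that edge. Its \emph{support} is the graph formed by the edges that it moves.

In a connected graph of maximum degree at most three, the stabilizer of a dart is a 2-group, an observation that goes back to Tutte. Indeed, an automorphism of odd order that fixes a dart also fixes the other dart of that edge and the other darts at that vertex, so it is trivial. We also use that a 2-group of permutations of $d$ objects has order at most $2^d$.

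\begin{proposition}\label{prop:planarize}
Let $G$ be a connected nonplanar graph of maximum degree three, and let $\Gamma$ be a finite 2-group acting on $G$. Let $\mu$ be the smallest size of an orbit of vertices or edges. Then $\Gamma$ has a normal subgroup $K$ with planar support such that
\[
\log_2|\Gamma:K|\leq 20000(\eg(G)-1)+200\mu .
\]
\end{proposition}
\begin{proof}
We use induction on the number of edges. We may replace $\Gamma$ by the group of \emph{all} automorphisms that preserve each $\Gamma$-orbit of darts. This group has the same orbits. It is a 2-group, since its dart stabilizers are 2-groups and its orbit sizes are powers of two. A suitable subgroup $K$ of it pulls back to a suitable subgroup of the original group.

\emph{Step 1: small cuts.} A subgraph of $G$ is nonplanar precisely when it contains a subdivision of $K_{3,3}$, which we call a \emph{Kuratowski subgraph}. Let $d(A)$ be the number of edges leaving a vertex set $A$, and call a nonempty proper subset $A$ \emph{narrow} if $d(A)\leq2$. A narrow set contains all or none of the branch vertices of a given Kuratowski subgraph. Minimal narrow sets induce connected subgraphs. They are pairwise disjoint, since $d(A\setminus A')+d(A'\setminus A)\leq d(A)+d(A')$. Call a minimal narrow set \emph{light} if it contains no branch vertex of any Kuratowski subgraph.

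Suppose that there is a light set. Contract each light set to a vertex, repeatedly delete degree-1 vertices, and suppress degree-2 vertices. This gives a connected cubic minor $G'$ with fewer edges, on which $\Gamma$ acts. Each Kuratowski subgraph $J$ of $G$ gives a Kuratowski subgraph $J'$ of $G'$, so $G'$ is nonplanar. The vertices and edges of $G$ map equivariantly to vertices and edges of $G'$, so $\mu$ does not increase. Take $K$ for $G'$ by induction. Each dart of $J'$ is a dart of $J$. So if $K$ moved all edges of some $J$, it would move all edges of $J'$. Hence $K$ has planar support in $G$, as required.

We may thus assume that every narrow set contains all branch vertices of some Kuratowski subgraph. In particular, $G$ is cubic and has no loops or multi-edges, and
\begin{equation}\label{eq:heavy}
\text{identifying all vertices outside a narrow set gives a nonplanar graph.}
\end{equation}

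\emph{Step 2: a minimal involution.} We may assume that $\Gamma\neq1$. For $M\leq\Gamma$, let $W(M)$ be the vertex set of its support. Choose a central involution $\tau$ for which $W=W(\langle\tau\rangle)$ is minimal under inclusion. Every nontrivial normal subgroup of a 2-group contains a central involution, so
\begin{equation}\label{eq:min}
\text{a normal subgroup $M$ with $W(M)\subsetneq W$ is trivial.}
\end{equation}
A \emph{piece} is the subgraph of $G$ induced by the vertices of a component of the support of $\langle\tau\rangle$. The group $\Gamma$ is transitive on the pieces. Otherwise, the map that agrees with $\tau$ on one orbit of pieces and is the identity elsewhere would be a central involution of $\Gamma$ contradicting the choice of $\tau$.

A \emph{terminal} is a vertex of a piece that is incident with an edge leaving that piece. The involution $\tau$ fixes this edge and exchanges the other two edges at the terminal. Let $h$ be the number of terminals.

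If $h=0$, then $W=V(G)$. There is a vertex orbit of size at most $2\mu$, and by~\eqref{eq:min}, $\Gamma$ acts faithfully on the at most $6\mu$ darts at its vertices. So we can take $K=1$.

Assume that $h>0$, so that each piece has a terminal. Let $L$ be the kernel of the action of $\Gamma$ on the $2h$ darts at terminals that lie within pieces. Then $\log_2|\Gamma:L|\leq2h$, and $L$ fixes all three edges at every terminal. For $\sigma\in L$, the map that agrees with $\sigma$ on $W$ and is the identity elsewhere is an automorphism, and hence lies in $\Gamma$. These maps form a normal subgroup $M$ such that $W(M)\subseteq W$ contains no terminal. By~\eqref{eq:min}, $M=1$. So $L$ moves no edge incident with $W$.

\emph{Step 3: construction of $K$.} Subdivide each edge that joins two different pieces, and call the components of $G-W$ \emph{regions}. Each terminal is adjacent to exactly one region. Let $s(R)$ be the number of terminals adjacent to a region $R$.

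Let $R$ be a nonplanar region, with stabilizer $\Gamma_R\geq L$. The neighbours of the terminals show that $\Gamma_R$ has an orbit of size at most $s(R)$ in $R$. By induction, $\Gamma_R$ has a normal subgroup $K_R$ with planar support in $R$ and with $\log_2|\Gamma_R:K_R|\leq20000(\eg(R)-1)+200s(R)$. Make this choice for one region in each orbit, and put $K_{\gamma R}=\gamma K_R\gamma^{-1}$ for the others. Then $K=L\cap\bigcap_R K_R$ is normal in $\Gamma$, its support is planar, and
\begin{equation}\label{eq:index}
\log_2|\Gamma:K|\leq 2h+\sum_{R\text{ nonplanar}}\bigl(20000(\eg(R)-1)+200s(R)\bigr).
\end{equation}

To bound $h$, we choose a family $\cO$ of regions such that every piece is adjacent to a member of $\cO$. By transitivity, any nonempty invariant family will do. If there are nonplanar regions, let $\cO$ consist of all of them.

If all regions are planar, we can arrange that $|\cO|\leq\mu$. To see this, consider an orbit of size $\mu$. If it lies within the pieces, then there are at most $\mu$ pieces, and we pick one adjacent region for each. Otherwise each of its elements meets exactly one region, and we take these regions.

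Let $G^*$ be obtained by contracting the members of $\cO$ and identifying them to a single vertex $z$. Put $\Delta=\eg(G)-\sum_R\eg(R)$, summing over all regions. By Lemma~\ref{lem:eg},
\begin{equation}\label{eq:star}
\Delta\geq0\quad\text{and}\quad \eg(G^*)\leq\Delta+2(|\cO|-1).
\end{equation}

\emph{Step 4: we show that $h\leq48\eg(G^*)$.} First note that each piece $P$ contains two disjoint trees, avoiding the terminals, that are both adjacent to every terminal of $P$. Indeed, $\tau$ preserves $P$, since $P$ contains a terminal. Let $D$ be the subgraph induced by the vertices of $P$ that $\tau$ moves. Each other vertex of $P$ has exactly two moved edges, and these lead to a pair $\{v,\tau v\}$ in $D$. Hence the quotient $D/\tau$ is connected. A spanning tree of it lifts to two disjoint trees that cover $D$ and are exchanged by $\tau$, as required.

Now suppose that a connected graph contains $P$ and $m\geq1$ disjoint connected subgraphs outside $P$, adjacent to $k_1,\ldots,k_m\geq1$ terminals of $P$. Put $k'=\sum k_i$. Contracting these subgraphs and the two trees gives a connected bipartite minor without multi-edges that has $k'+m+2$ vertices and $3k'$ edges. By Euler's formula, its Euler genus is at least
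\begin{equation}\label{eq:euler}
2-(k'+m+2)+\frac{3k'}2=\sum_{i=1}^m\frac{k_i-2}{2}.
\end{equation}

Call a region \emph{private} if it is not in $\cO$ and is adjacent to only one piece. Call a terminal \emph{private} if its region is private, and \emph{public} otherwise. \emph{Absorb} each piece independently with probability $1/2$. Contract into $z$ all absorbed pieces and all regions adjacent to them; together with $z$ they form a connected subgraph of $G^*$. A public terminal of an unabsorbed piece is \emph{linked} if it is now adjacent to $z$. For an unabsorbed piece $P$, let $F_P$ be the subgraph induced by $P$, its private regions and $z$, without loops. These graphs are connected and meet only in $z$. So by Lemma~\ref{lem:eg}(ii),
\begin{equation}\label{eq:sum}
\sum_{P\text{ unabsorbed}}\eg(F_P)\leq\eg(G^*).
\end{equation}

Fix a piece $P$ with $k$ private and $w$ public terminals. Condition on $P$ being unabsorbed, and let $e_P$ be the expectation of $\eg(F_P)$. One public terminal is adjacent to a member of $\cO$, so it is always linked. Each other public terminal is either always linked, or is linked whenever a particular other piece is absorbed. We derive three estimates.

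(a) $k\leq8\eg(F_P)$ always holds. By~\eqref{eq:euler}, the private regions of $P$ with $s(R)\geq3$ account for at most $6\eg(F_P)$ terminals. Each private region with $s(R)\leq2$ is narrow, so by~\eqref{eq:heavy} it forms a nonplanar graph together with $P$ contracted to a vertex. By Lemma~\ref{lem:eg}(ii), there are at most $\eg(F_P)$ such regions.

(b) $e_P\geq1/4$. If $k>0$, this follows from (a), as $\eg(F_P)$ is an integer. If $k=0$, then with probability at least $1/4$, at least $\min(w,3)$ terminals are linked. In that event $F_P$ is nonplanar, by~\eqref{eq:euler} if $w\geq3$ and by~\eqref{eq:heavy} if $w\leq2$.

(c) $w\leq16e_P$. The expected number of linked terminals is at least $(w+1)/2$. By~\eqref{eq:euler}, it is at most $2e_P+2$. So $w\leq4e_P+3\leq16e_P$ by (b).

Thus $k+w\leq24e_P$. Taking expectations in~\eqref{eq:sum} gives $\eg(G^*)\geq\frac12\sum_Pe_P\geq h/48$.

\emph{Step 5: conclusion.} If all regions are planar, then~\eqref{eq:index} and~\eqref{eq:star} give
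\[
\log_2|\Gamma:K|\leq2h\leq96(\eg(G)+2\mu-2)\leq96(\eg(G)-1)+192\mu.
\]
Otherwise, let $\nu=|\cO|$ be the number of nonplanar regions. Then $h\leq96(\Delta+\nu-1)$ by~\eqref{eq:star}. Since $\sum_Rs(R)\leq h$ and $202\cdot96<20000$, inequality~\eqref{eq:index} gives
\[
\log_2|\Gamma:K|\leq202h+20000(\eg(G)-\Delta-\nu)\leq20000(\eg(G)-1).\qedhere
\]
\end{proof}

We now combine this with the planar case. The last step of the next proof adapts the standard bound on relational complexity by chains of subgroups (cf.~\cite{GLS}).

\begin{theorem}\label{thm:genus}
Every binary phylogenetic network of Euler genus $g\geq1$ with at least $80000g$ leaves is determined by its restrictions to $80000g$ leaves. In particular, if it has more than $80000g$ leaves, then it is leaf-reconstructible.
\end{theorem}
\begin{proof}
The core is a connected cubic graph of Euler genus $g$, and all feet are interior points of edges. Let $(p,q)$ be a critical pair of length $n\geq6$ in the core, with $p_n$ interior to an edge. By Lemma~\ref{lem:core} and Observation~\ref{obs:cards}, it suffices to show that $n\leq80000g$.

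Normalize at $1$, so that $p_n=q_n$, and let $G$ be the core with $p_n$ made into a vertex. The symmetries of $G$ are the symmetries of the core that fix $p_n$. So the tuples $p'=(p_1,\ldots,p_{n-1})$ and $q'=(q_1,\ldots,q_{n-1})$ form a critical pair in $G$. The automorphism group $\Gamma$ of $G$ is a 2-group, as the stabilizer of a dart at $p_n$ has index at most two. Proposition~\ref{prop:planarize}, with $\mu=1$, gives a normal subgroup $K$ with planar support $U$ and index at most $2^m$, where $m=20000(g-1)+200$. We may enlarge $K$ so that it contains all automorphisms that move only edges of $U$. It is still normal, since $U$ is $\Gamma$-invariant.

Let $\widetilde K$ be the group of symmetries of $G$ that induce elements of $K$. Give each vertex of $U$ that meets an edge outside $U$ its own colour. Then $\widetilde K$ is the direct product of the group of symmetries of $U$ and the groups of order-preserving homeomorphisms of the other edges. By Theorem~\ref{thm:points} applied to $U$, two tuples are equivalent under $\widetilde K$ whenever all their corresponding subtuples of length at most four are.

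Let $J\subseteq\{1,\ldots,n-1\}$ with $|J|\leq4$. The symmetries that map $p_j$ to $q_j$ for all $j\in J$ form a left coset of a subgroup. So does their image $C_J$ in $\Gamma/K$. Suppose that the image of a symmetry $\sigma$ lies in every $C_J$. Since $\widetilde K$ is normal, corresponding subtuples of $\sigma(p')$ and $q'$ of length at most four are equivalent under $\widetilde K$. Then so are $\sigma(p')$ and $q'$, a contradiction. Hence the $C_J$ have empty intersection.

Starting from $\Gamma/K$, intersect with one $C_J$ at a time, always choosing one that makes the set smaller. Each nonempty intersection is a coset, so its size at least halves at each step. Thus some $m+1$ or fewer of the $C_J$ have empty intersection. As $(p',q')$ is critical, the corresponding sets $J$ cover $\{1,\ldots,n-1\}$. Therefore $n\leq4(m+1)+1\leq80000g$.
\end{proof}

\section{Counterexamples of small genus}\label{sec:examples}

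In this section we show that Corollary~\ref{cor:planar} fails on the projective plane, and that Theorem~\ref{thm:genus} is sharp up to a constant factor.

\begin{theorem}\label{thm:lower}
For each $g\geq1$, there is a simple binary phylogenetic network with $2g+4$ leaves and Euler genus at most $g$ that is not leaf-reconstructible.
\end{theorem}
\begin{proof}
We use the gadget of~\cite{CFI}. It has four \emph{inner} vertices, the vectors $w\in\mathbb F_2^3$ of even weight, and three \emph{ports}, the pairs $\{(k,0),(k,1)\}$ for $k=1,2,3$. The vertex $w$ is adjacent to $(k,w_k)$ for each $k$. Translation by an even vector $w$ is an automorphism that \emph{flips} (exchanges the two vertices of) exactly the ports $k$ with $w_k=1$. Conversely, an automorphism that preserves each port flips an even number of them, as we see from the image of the zero vector.

Take $g$ gadgets. For $i<g$ and $\beta\in\mathbb F_2$, join $(3,\beta)$ in gadget $i$ to $(1,\beta)$ in gadget $i+1$. This leaves $g+2$ \emph{free} ports. Let $\varepsilon\in\mathbb F_2^{g+2}$. Join the two vertices of the $j$-th free port by a path with two internal vertices, and attach leaves $a_j$ and $b_j$ to these, with $a_j$ on the side of the port vertex with second coordinate $\varepsilon_j$. This gives a simple binary network $N(\varepsilon)$ with $2g+4$ leaves.

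We claim that $N(\varepsilon)\sim N(\varepsilon')$ if and only if $\varepsilon+\varepsilon'$ has even weight. If the weight is even, then working along the row we can choose translations of the gadgets that agree on joined ports and flip exactly the free ports with $\varepsilon_j\neq\varepsilon'_j$. Conversely, an isomorphism fixing the leaves preserves each free port. Working along the row from the first gadget, it preserves the set of inner vertices and each port of every gadget. It flips an even number of ports in each gadget, and joined ports are flipped together. So it flips an even number of free ports, which proves the claim.

After $a_j$ or $b_j$ is deleted, the value of $\varepsilon_j$ no longer matters. By the claim, an even and an odd vector therefore give inequivalent networks with the same cards.

Finally, joining the two vertices of each port by an edge turns a gadget into the Petersen graph, which embeds in the projective plane. Take $g$ such embeddings. For each pair of ports to be joined, remove small discs around the midpoints of the two added edges, and glue the boundary circles so that the half-edges match. Up to subdividing edges and attaching leaves, this embeds $N(\varepsilon)$ in a connected sum of $g$ projective planes.
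\end{proof}

Let $\ell(g)$ be the largest number of leaves in a binary network of Euler genus at most $g$ that is not leaf-reconstructible.

\begin{corollary}\label{cor:threshold}
We have $\ell(0)=4$, and $2g+4\leq\ell(g)\leq80000g$ for all $g\geq1$.
\end{corollary}

\section{Reconstructing planar networks from quarnets}\label{sec:quarnets}

A card need not be a phylogenetic network. Van Iersel and Moulton~\cite[Section~8]{vIM} therefore also considered the network $N^\cP_x$ obtained by deleting $x$ and then repeatedly suppressing degree-2 vertices, merging parallel edges, and contracting blobs with exactly two incident cut-edges. These networks form the \emph{phylogenetic $X$-deck}. Repeating the operation until four leaves remain gives the \emph{quarnets} of $N$. They proved that a decomposable network with at least five leaves is determined by its phylogenetic $X$-deck, and we use this result below.

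\begin{theorem}\label{thm:phylo}
Let $N$ and $N'$ be binary phylogenetic networks on $X$, with $|X|\geq5$, such that $N^\cP_x\sim (N')^\cP_x$ for all $x\in X$. If $N$ is planar, or if $|X|>80000\eg(N)$, then $N\sim N'$.
\end{theorem}
\begin{proof}
By the result just quoted, we may assume that neither network is decomposable. Then both are simple, and the foot of each leaf is its neighbour.

Consider any simple binary network $M$ with at least four leaves, and suppose that the foot of $x$ lies on a triangle. The other two vertices of the triangle are not feet and have no common neighbour outside it, since otherwise $M$ would have a nontrivial cut-edge. So contracting the triangle gives a simple binary network. Call the inverse operation an \emph{expansion at $x$}. Its result is unique, and expansions at different leaves commute.

Contract such triangles until no foot lies on a triangle, obtaining a network $M^\circ$. Then $M$ arises from $M^\circ$ by some number $d_x(M)$ of expansions at each leaf $x$. Expansions do not shorten cycles, so $d_x(M)$ is the number of contractions that can be made in succession at $x$. In particular, $M^\circ$ and the numbers $d_x(M)$ are well defined, and together they determine $M$.

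Deleting a leaf whose foot lies on a triangle creates a pair of parallel edges. Merging them and suppressing their ends has the same effect as contracting the triangle before deleting the leaf. Hence $N^\cP_x$ arises from the simple binary network $(N^\circ)_x$ by $d_y(N)$ expansions at each $y\neq x$, and so
\[
d_y(N^\cP_x)=d_y(N)+d_y\bigl((N^\circ)_x\bigr).
\]
The last term is nonzero only if the feet of $x$ and $y$ lie on a common 4-cycle of $N^\circ$. For fixed $y$, this happens for at most three leaves $x$. This is clear if the foot of $y$ lies on at most one 4-cycle. Otherwise it lies on exactly two, its two neighbours on them are not feet, and only two vertices remain. As $|X|\geq5$, we obtain $d_y(N)=\min_{x\neq y}d_y(N^\cP_x)$.

Thus the phylogenetic $X$-deck determines every $d_y(N)$. Undoing the expansions, it also determines every card $(N^\circ)_x$. The same holds for $N'$. Since $N^\circ$ is a minor of $N$, Corollary~\ref{cor:planar} or Theorem~\ref{thm:genus} gives $N^\circ\sim (N')^\circ$. Hence $N\sim N'$.
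\end{proof}

If $N$ is binary or planar, then so is $N^\cP_x$. So the induction on $|X|$ that is used in~\cite[Section~8]{vIM} to pass from phylogenetic $X$-decks to quarnets gives the following.

\begin{corollary}
Let $N$ and $N'$ be binary phylogenetic networks with at least four leaves and the same quarnets. If $N$ is planar, then $N\sim N'$.
\end{corollary}

\begin{remark}
In contrast to Theorem~\ref{thm:planar}, Theorem~\ref{thm:phylo} does not extend to nonbinary networks. Take $K_{2,n}$ with $n\geq5$, and attach a leaf to each of its $n$ degree-2 vertices. Adding an edge between the other two vertices gives a second planar network with the same phylogenetic $X$-deck.
\end{remark}

\section{Discussion}

We have shown that the conjecture of van Iersel and Moulton holds in the plane, and that for binary networks the number of leaves needed for reconstruction grows linearly with the Euler genus. The networks of Theorem~\ref{thm:lower} are rows of ten-vertex gadgets joined by pairs of edges. So bounded treewidth, unlike bounded genus, does not limit the number of leaves in a counterexample.

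We have not determined $\ell(g)$ exactly for $g\geq1$, and we have made no attempt to optimize the constant in Theorem~\ref{thm:genus}. The lower bound is exact for $g=0$, which suggests asking whether $\ell(g)=2g+4$ for all $g$. The first open case is whether every binary network in the projective plane with at least seven leaves is leaf-reconstructible.

Our planar result allows arbitrary degrees, but Theorem~\ref{thm:genus} does not, because its proof relies on central involutions in 2-groups. Does a linear bound also hold for nonbinary networks? By the proof of that theorem, a version of Proposition~\ref{prop:planarize} for arbitrary degrees and groups would suffice, with the logarithm of the index replaced by the length of a longest chain of subgroups of $\Gamma/K$.

Finally, it would be interesting to know how much of this carries over to rooted and semi-directed networks. There, deleting a leaf can also remove cycles, and quarnets already fail at level~3~\cite{HHIM,HIJMV}. Are planar networks of these kinds determined by their subnetworks on a bounded number of leaves?

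\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, Automorphism groups of planar graphs II, in: \emph{Infinite and Finite Sets}, North-Holland, 1975, 29--84.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992), 389--410.

\bibitem{CMS} G.~Cherlin, G.~Martin and D.~Saracino, Arities of permutation groups: wreath products and $k$-sets, \emph{J. Combin. Theory Ser. A} 74 (1996), 249--286.

\bibitem{CE} W.~H.~Cunningham and J.~Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{EIJ} P.~L.~Erd\H{o}s, L.~van Iersel and M.~Jones, Not all phylogenetic networks are leaf-reconstructible, \emph{J. Math. Biol.} 79 (2019), 1623--1638.

\bibitem{GLS} N.~Gill, B.~Lod\`a and P.~Spiga, On the height and relational complexity of a finite permutation group, \emph{Nagoya Math. J.} 246 (2022), 372--411.

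\bibitem{HHN} D.~Hartman, J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il, Complexities of relational structures, arXiv:1309.4266.

\bibitem{HHIM} N.~Holtgrefe, K.~T.~Huber, L.~van Iersel and V.~Moulton, Encoding level-3 semi-directed phylogenetic networks by quarnets and quinnets, arXiv:2610.07855.

\bibitem{HIJMV} K.~T.~Huber, L.~van Iersel, M.~Jones, V.~Moulton and L.~Veenema-Nipius, When are quarnets sufficient to reconstruct semi-directed phylogenetic networks?, \emph{Bull. Math. Biol.} 87 (2025), 136.

\bibitem{vIM} L.~van Iersel and V.~Moulton, Leaf-reconstructibility of phylogenetic networks, \emph{SIAM J. Discrete Math.} 32 (2018), 2047--2066. Section numbers refer to arXiv:1701.08982.

\bibitem{KNZ} P.~Klav\'ik, R.~Nedela and P.~Zeman, Jordan-like characterization of automorphism groups of planar graphs, arXiv:1506.06488.

\bibitem{Mani} P.~Mani, Automorphismen von polyedrischen Graphen, \emph{Math. Ann.} 192 (1971), 279--303.

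\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{MW} V.~Moulton and T.~Wu, Planar rooted phylogenetic networks, \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 20 (2023), 1289--1297.

\bibitem{SS} C.~Semple and M.~Steel, \emph{Phylogenetics}, Oxford University Press, 2003.

\bibitem{ST} C.~Semple and G.~Toft, Trinets encode orchard phylogenetic networks, \emph{J. Math. Biol.} 83 (2021), 28.

\bibitem{Tutte} W.~T.~Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
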